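\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eps}{\varepsilon}

\title{Ergodicity and periodic orbits of Sharkovski\u{\i}'s Lotka-Volterra map via hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lotka-Volterra map $T(x,y)=(x(4-x-y),xy)$, which is the trace map of the Thue-Morse substitution, is ergodic and exact for the Lebesgue measure on its invariant triangle, and that its periodic points are dense there. This settles the questions on periodic points and attractors raised by Sharkovski\u{\i} in 1993. Both results come with sharp asymptotics: the $n$-th preimages of any interior point, and the points of period $n$, equidistribute with respect to an explicit infinite measure, with normalization $2^n/\sqrt{2\pi n}$. We also find the limit laws of typical orbits. They are dense in the triangle, and yet their time averages converge to a measure carried by one of its sides.
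\end{abstract}

\section{Introduction and main results}

Two basic questions about a dynamical system are where its periodic orbits lie and what a typical orbit does. For non-invertible planar maps with folds, both are usually out of reach. In this work we answer them for the Lotka-Volterra map
\[
T(x,y)=\big(x(4-x-y),\,xy\big)
\]
on its invariant triangle $\triangle$, with vertices $(0,0)$, $(4,0)$ and $(0,4)$. On the base $I=[0,4]\times\{0\}$ it is the logistic map. It also governs the traces of the matrices produced by the Thue-Morse rule $(A,B)\mapsto(BA,AB)$, and so it appears in the study of quasicrystals \cite{AB,BG} and of driven quantum systems \cite{PCH}.

In 1993, A.N.~Sharkovski\u{\i} \cite{S} posed several questions about this map. They concern the density of the periodic points, transitivity, attractors in the sense of Milnor \cite{Mi}, and unbounded $\omega$-limit sets. G.~\'Swirszcz \cite{Sw} found an absolutely continuous $\sigma$-finite invariant measure and proved that the preimages of $I$ are dense. Transitivity is the main result of \cite{GL}. Interior orbits of periods $4$ and $5$ were found in \cite{BGLL}. P.~Mali\v{c}k\'y \cite{Ma} obtained a criterion for the existence of interior periodic points and a lower bound for their number, and A.~Gasull and V.~Ma\~nosa \cite{GM} located all those of periods $5$ and $6$. More recently, F.~Nazarov proved that almost every point is recurrent and accumulates on $I$. His proof is given in \cite{PCH}, where $\log y$ is described heuristically as a random walk and a power law for the return times is observed numerically. As far as we know, ergodicity and the density of the periodic points have remained open.

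Set $z=4-x-y$ and $D=\triangle\setminus I$. We normalize the invariant measure as
\[
d\mu=\frac{2}{\pi^2}\,\frac{dx\,dy}{y\sqrt{xz}},
\]
and write $\mu(f)=\int f\,d\mu$. Since $\mu\{y\geq\delta\}=\frac2\pi\log(4/\delta)$, this measure is infinite, but finite on compact subsets of $D$. Recall that $T$ is \emph{conservative} if it has no wandering set of positive measure. It is \emph{exact} if every set in $\bigcap_nT^{-n}\mathcal B$, with $\mathcal B$ the Borel $\sigma$-algebra, is null or has null complement.

\begin{teo}\label{T-erg}
The following statements hold:
\begin{enumerate}
\item[(a)] The map $T|_\triangle$ is conservative, ergodic and exact for the Lebesgue measure. Hence almost every point of $\triangle$ has $\omega$-limit set $\triangle$, and the only Milnor attractor of $T|_\triangle$ is $\triangle$ itself.
\item[(b)] If $U\subset\triangle$ is open and nonempty and $K\subset D$ is compact, then $K\subset T^n(U)$ for all large $n$. In particular, $T|_\triangle$ is topologically mixing.
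\end{enumerate}
\end{teo}

Let $\Per_n$ be the set of points of $D$ with minimal period $n$.

\begin{teo}\label{T-per}
For every compact set $K\subset D$ whose boundary has zero area,
\[
\#(\Per_n\cap K)=\big(\mu(K)+o(1)\big)\frac{2^n}{\sqrt{2\pi n}}.
\]
All these points are repelling. In particular, every nonempty open subset of $\triangle$ contains periodic points of all sufficiently large minimal periods.
\end{teo}

For instance, for $K=\{y\ge1\}$ and $n=5$ the main term is about $5.04$, and five of the ten $5$-periodic points located in \cite{GM} lie in $K$.

Both theorems rest on a local limit theorem for preimages. The inverse branches $g_\pm:D\to D$ of $T$ and the operator that averages over them are
\[
g_\pm(x,y)=\Big(2\pm\sqrt z,\ \frac{y}{2\pm\sqrt z}\Big),\qquad Pf=\tfrac12\big(f\circ g_++f\circ g_-\big).
\]

\begin{teo}\label{T-llt}
Let $f:D\to\R$ be bounded, continuous almost everywhere and compactly supported. Then
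$\sqrt{2\pi n}\,P^nf\to\mu(f)$ uniformly on compact subsets of $D$. In particular,
\[
\sqrt{2\pi n}\;\mu(K\cap T^{-n}K')\longrightarrow\mu(K)\,\mu(K')
\]
for all compact sets $K,K'\subset D$ such that $\partial K$ has zero area.
\end{teo}

Finally we describe the statistics of the orbits $(x_n,y_n)=T^n(w)$. We denote by $\mathcal N$ a standard Gaussian variable and by $\Rightarrow$ convergence in law.

\begin{teo}\label{T-stat}
Let $w\in\triangle$ be random, with any absolutely continuous distribution.
\begin{enumerate}
\item[(a)] Almost surely, $\frac1n\sum_{k<n}\delta_{T^kw}$ converges weakly to the measure $dx/(\pi\sqrt{x(4-x)})$ on $I$.
\item[(b)] $-n^{-1/2}\log y_n\Rightarrow\pi|\mathcal N|$.
\item[(c)] $n^{-1/2}\sum_{k<n}f(T^kw)\Rightarrow\mu(f)|\mathcal N|$ for every nonnegative $f\in L^1(\mu)$.
\item[(d)] If $\tau$ is the first return time to $K=\{y\ge\delta\}$, $0<\delta<4$, then $\mu(K\cap\{\tau>n\})\sim\sqrt{2/(\pi n)}$.
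\end{enumerate}
\end{teo}

Thus $I$ attracts almost every orbit statistically, although it is not a Milnor attractor. Item (d) is the integrated form of the $n^{-3/2}$ law observed in \cite{PCH}.

We begin in Section \ref{S-hyp} by identifying $D$ with a quadrant of the hyperbolic plane, where the maps $g_\pm$ turn out to be weak contractions. In Section \ref{S-walk} we show that along random backward orbits a suitable height is a martingale plus a reflection term. Section \ref{S-erg} combines these two facts to prove Theorems \ref{T-erg} and \ref{T-llt}. Theorems \ref{T-per} and \ref{T-stat} are proved in Sections \ref{S-per} and \ref{S-stat}, and Section \ref{S-out} deals with the rest of the plane. The use of recurrence together with weak contraction comes from the theory of critical random iterations \cite{BBE,PW}. A central limit theorem for the dynamics on $I$ has been applied to the Thue-Morse spectrum in \cite{LL}.

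\section{The triangle as a quadrant of the hyperbolic plane}\label{S-hyp}

The map acts by $(x,y,z)\mapsto(xz,xy,(x-2)^2)$. The branches $g_\pm$ send $\Int(\triangle)$ diffeomorphically onto its two halves $\{\pm(x-2)>0\}$. Since $\det\mathrm DT=2x(2-x)$, the density $m$ of $\mu$ satisfies $(m\circ T)|\det\mathrm DT|=2m$. Therefore
\begin{equation}\label{E-dual}
\int f\cdot(h\circ T)\,d\mu=\int (Pf)\,h\,d\mu .
\end{equation}
So $P$ is the transfer operator of $T$, and $\mu$ is invariant because $P1=1$.

On $D$ we introduce
\[
p=\sqrt{x/y},\qquad q=\sqrt{z/y},\qquad r=2/\sqrt y .
\]
Then $r^2-p^2-q^2=1$, and $D$ becomes the closed convex quadrant $\{p,q\ge0\}$ of the hyperbolic plane, with metric $dp^2+dq^2-dr^2$. Let $d$ be the corresponding distance. The word ``Lipschitz'' always refers to $d$. We denote by $B_R$ the closed ball in $D$ of radius $R$ centered at the fixed point $w_*$ given by $(x,y)=(1,2)$. It is compact and convex. A direct substitution gives
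\begin{equation}\label{E-pq}
g_\pm:(p,q)\longmapsto(r\pm q,\ p).
\end{equation}
We will also use the Fermi coordinates $v,s\ge0$, defined by
\[
(p,q,r)=(\sinh v,\ \cosh v\sinh s,\ \cosh v\cosh s).
\]
In them the metric is $dv^2+\cosh^2v\,ds^2$. From $z=4\tanh^2s$ and $y=4/(\cosh v\cosh s)^2$ we get
\begin{equation}\label{E-mu}
d\mu=\frac{8}{\pi^2}\,\frac{dv\,ds}{\cosh s}.
\end{equation}

\begin{lem}\label{L-contr}
The maps $g_\pm$ are $1$-Lipschitz on $D$. On each ball $B_R$, the four compositions of two of them have Lipschitz constant smaller than $1$.
\end{lem}

\begin{proof}
In the target we use the mirror coordinates $(p,q)=(\cosh u\sinh t,\sinh u)$, in which the metric is $du^2+\cosh^2u\,dt^2$. By \eqref{E-pq}, the map $g_\pm$ reads $u=v$, $\sinh t=\e^{\pm s}$. Hence $dt=\pm\tanh t\,ds$, and the pull-back of the metric is
\[
dv^2+\tanh^2t\,\cosh^2v\,ds^2 .
\]
So $\mathrm Dg_\pm$ strictly shortens every vector except the multiples of $\nabla v$, which it sends isometrically to multiples of $\nabla u$. The vectors $\nabla u$ and $\nabla v$ are independent everywhere, because $(p,q)=(\sinh v,\sinh u)$ are global coordinates. Thus the differential of a composition of two branches has norm smaller than $1$ at every point. The lemma follows by convexity and compactness.
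\end{proof}

\section{Random backward orbits}\label{S-walk}

Let $\eps_1,\eps_2,\ldots$ be independent fair signs. The \emph{walk} from $w\in D$ is $W_0=w$, $W_k=g_{\eps_k}(W_{k-1})$. It satisfies
\[
P^nf(w)=\E_wf(W_n),\qquad T^j(W_n)=W_{n-j}.
\]
Consider the nonnegative functions
\[
\rho=\log\cosh v,\qquad \varphi=\log\coth v=-\tfrac12\log(1-\e^{-2\rho}),\qquad Z=\tanh s,
\]
and write $\rho_k,s_k,v_k,Z_k$ for the values at $W_k$. Since $\int_0^\infty\log\coth v\,dv=\pi^2/8$, formula \eqref{E-mu} gives $\mu(\varphi)=\pi/2$.

By \eqref{E-pq}, $\log\sinh v_k=\rho_{k-1}+\eps_ks_{k-1}$. This yields the exact decomposition
\begin{equation}\label{E-dec}
\rho_n=\rho_0+M_n+A_n,\qquad M_n=\sum_{k=1}^n\eps_ks_{k-1},\qquad A_n=\sum_{k=1}^n\varphi(W_k),
\end{equation}
where $M_n$ is a martingale and $A_n$ is increasing.

Set $\sigma=\pi/2$ and let $\beta_t$ be a standard Brownian motion. For $a\ge0$ put
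\[
L_t=\max\Big(0,\max_{t'\le t}(-a-\sigma\beta_{t'})\Big),\qquad X_t=a+\sigma\beta_t+L_t .
\]
By L\'evy's theorem, the reflected Brownian motion $X$ has the law of $|a+\sigma\beta|$.

\begin{propo}\label{P-BM}
Let $w_n\in D$ satisfy $s(w_n)/\sqrt n\to0$ and $\rho(w_n)/\sqrt n\to a<\infty$. Then, for the walk from $w_n$,
\[
n^{-1/2}\big(\rho_{\lfloor nt\rfloor},A_{\lfloor nt\rfloor},s_{\lfloor nt\rfloor}\big)\Rightarrow(X_t,L_t,0)
\]
in the topology of uniform convergence on bounded time intervals.
\end{propo}

We need first some estimates that are valid for every starting point. Here and below, $C$ is a constant that may change from line to line.

\begin{lem}\label{L-est}
Let $\kappa_k$ be the number of consecutive minus signs at the end of $\eps_1,\ldots,\eps_k$, and let $\Lambda_k=\max(0,\max_{j\le k}(-\rho_0-M_j))$. For $n\ge2$ and $k\le n$, and with absolute constants:
\begin{enumerate}
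\item[(i)] $s_k\le1+\kappa_k+s_0\one_{\{\kappa_k=k\}}$.
\item[(ii)] $\sum_{j<n}\E\big[s_j^2\one_{\{s_j>b\}}\big]\le Cn2^{-b/2}+C(1+s_0^2)$ for all $b\ge0$.
\item[(iii)] $0\le A_k-\Lambda_k\le1+\log n$.
\item[(iv)] $\E\max_{j\le n}M_j^2+\E A_n^2\le C(n+s_0^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $z$-coordinate of $g_\pm(w)$ is $x(2\mp\sqrt z)/(x+y)$, and $x/(x+y)=\tanh^2v$. Hence
\begin{equation}\label{E-Z}
Z_{k+1}=\tanh v_k\cdot G_{\eps_{k+1}}(Z_k),\qquad G_\pm(Z)=\sqrt{(1\mp Z)/2}.
\end{equation}
It follows that $\sinh s_{k+1}\le\exp(-\eps_{k+1}s_k)$. So $s_{k+1}\le1$ after a plus sign, and $s_{k+1}\le s_k+1$ after a minus sign. This proves (i). Item (ii) follows because $\PP(\kappa_k\ge j)\le2^{-j}$.

For $j\le k$ we have $A_k\ge A_j\ge-\rho_0-M_j$, so $A_k\ge\Lambda_k$. Now let $j$ be the last index in $[1,k]$ with $\rho_j\le\log n$, or $j=0$ if there is none. By \eqref{E-dec}, $A_j\le\log n+\Lambda_k$. For $j<i\le k$ we have $\varphi(W_i)\le n^{-2}$. This proves (iii). Finally, (iv) follows from (ii) with $b=0$, Doob's inequality and (iii).
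\end{proof}

\begin{proof}[Proof of Proposition \ref{P-BM}]
For $F\in C[0,1]$ set $P_0F=\frac12(F\circ G_++F\circ G_-)$. Suppose first that $F$ is smooth. By \eqref{E-Z} and the inequality $1-\tanh v\le\min(1,\varphi)$, the sum
\[
\sum_{k<n}\big(F(Z_{k+1})-P_0F(Z_k)\big)
\]
is a martingale with bounded increments, up to an error $O(1+A_n)$. By Lemma \ref{L-est}(iv),
\[
\frac1n\sum_{k<n}(F-P_0F)(Z_k)\to0\quad\text{in }L^1 .
\]
By uniform approximation this holds for every continuous $F$. By telescoping it also holds with $P_0^j$ in place of $P_0$, for each fixed $j$.

In the variable $Z=\cos\theta$, $\theta\in[0,\pi/2]$, the maps $G_-$ and $G_+$ are $\theta/2$ and $(\pi-\theta)/2$. So $P_0^jF$ is a Riemann sum, and it converges uniformly to $\frac2\pi\int_0^{\pi/2}F(\cos\theta)\,d\theta$. Hence $\frac1n\sum_{k<n}F(Z_k)$ converges in $L^1$ to this number. We apply this to $F=\min(s^2,b^2)$ and let $b\to\infty$, using Lemma \ref{L-est}(ii). We obtain
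\[
\frac1n\sum_{k<n}s_k^2\longrightarrow\frac2\pi\int_0^\infty\frac{s^2\,ds}{\cosh s}=\frac{\pi^2}4=\sigma^2\quad\text{in }L^1 .
\]
In the same way $\frac1n\sum_{k<nt}s_k^2\to\sigma^2t$ for each $t>0$. Lemma \ref{L-est}(ii) with $b=\eta\sqrt n$, $\eta>0$, gives the Lindeberg condition, and also $n^{-1/2}\max_{k\le nt}s_k\to0$ in probability. The convergence of the conditional variances and the Lindeberg condition are the hypotheses of the martingale invariance principle \cite[Thm.~18.2]{Bi}. Hence $n^{-1/2}M_{\lfloor nt\rfloor}\Rightarrow\sigma\beta_t$. We conclude by \eqref{E-dec} and Lemma \ref{L-est}(iii).
\end{proof}

From now on we write $S_n=\sum_{k=1}^nP^k$ and $a_n=\sqrt{2n/\pi}$.

\begin{coro}\label{C-walk}
\begin{enumerate}
\item[(i)] $S_n\varphi(w)/a_n\to\mu(\varphi)$ for every $w\in D$.
\item[(ii)] For every compact $K\subset D$ and $\delta>0$,
\[
\limsup_{n\to\infty}\ \sup_{s(w)\le n^{1/3}}\PP_w\big(W_k\in K\text{ for some }k\in[n,(1+\delta)n]\big)\le2\sqrt\delta .
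\]
\end{enumerate}
\end{coro}

\begin{proof}
(i) We have $S_n\varphi(w)=\E_wA_n$, and $A_n/\sqrt n$ is bounded in $L^2$. Proposition \ref{P-BM} with $a=0$ gives $\E_wA_n/\sqrt n\to\E L_1=\sigma\sqrt{2/\pi}$. It remains to recall that $\sigma=\mu(\varphi)$.

(ii) Take points $w_n$ that realize the upper limit along a subsequence on which $\rho(w_n)/\sqrt n\to a\in[0,\infty]$. If $a=\infty$ the probability tends to zero, by $\rho_k\ge\rho_0+M_k$ and Lemma \ref{L-est}(iv). Otherwise, by Proposition \ref{P-BM}, its limit is at most the probability that $a+\sigma\beta_t$ vanishes in $[1,1+\delta]$. This requires $|a/\sigma+\beta_1|\le\max_{t\le\delta}|\beta_{1+t}-\beta_1|$. The right-hand side is independent of $\beta_1$ and has mean at most $2\sqrt\delta$, and the density of $\beta_1$ is smaller than $1/2$. The bound follows.
\end{proof}

\section{Ergodicity and the local limit theorem}\label{S-erg}

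\subsection{Convergence on average}

\begin{propo}\label{P-ces}
The map $T$ is conservative and ergodic, and $S_nf/a_n\to\mu(f)$ almost everywhere for each $f\in L^1(\mu)$. If $f$ is Lipschitz and compactly supported in $D$, the convergence is uniform on compact subsets of $D$.
\end{propo}

We use two classical facts \cite[Prop.~1.3.1 and Thm.~2.2.1]{Aa}. Let $\psi>0$ be integrable. Then $T$ is conservative if and only if $S_n\psi\to\infty$ almost everywhere. In that case Hurewicz's theorem says that, for $f\in L^1(\mu)$, the ratio $S_nf/S_n\psi$ converges almost everywhere to the conditional expectation of $f/\psi$ on the invariant $\sigma$-algebra, taken with respect to $\psi\mu$.

\begin{proof}[Proof of Proposition \ref{P-ces}]
Conservativity follows from Corollary \ref{C-walk}(i) with $\psi=\varphi$.

Now take $\psi=y=4/r^2$, which is integrable. Since $r$ is the hyperbolic cosine of the distance to the point $p=q=0$, the function $\log\psi$ is $2$-Lipschitz. Let $f$ be Lipschitz and compactly supported. For $d(w,w')\le1$ we have
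\[
\psi(w')\le\e^{2d(w,w')}\psi(w),\qquad|f(w)|\le C\psi(w),\qquad|f(w)-f(w')|\le C\psi(w)\,d(w,w').
\]
By Lemma \ref{L-contr} these inequalities hold, with the same constants, for $S_n\psi$ and $S_nf$. Hence the ratios $S_nf/S_n\psi$ are bounded and Lipschitz, uniformly in $n$. They converge almost everywhere, so they converge locally uniformly to a continuous function $F$.

Since $F\circ T=F$ almost everywhere, continuity gives $F\circ g_-=F$ everywhere. The map $g_-$ fixes $w_*$, so by Lemma \ref{L-contr} its second iterate is a strict contraction of each $B_R$ into itself. Thus $g_-^k(w)\to w_*$ for all $w$, and $F$ is constant. The functions $f/\psi$ are dense in $L^1(\psi\mu)$. Therefore the invariant $\sigma$-algebra is trivial, $T$ is ergodic, and $F=\mu(f)/\mu(\psi)$.

Hurewicz's theorem and Corollary \ref{C-walk}(i) now give $S_nh/a_n\to\mu(h)$ almost everywhere for every $h\in L^1(\mu)$. For $h=\psi$ the convergence is locally uniform, because $\log S_n\psi$ is $2$-Lipschitz. Hence it is locally uniform for $f$ as well.
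\end{proof}

\subsection{Removing the averages}

To pass from $S_nf$ to $P^nf$ we show that $P^nf(w)$ varies slowly with $n$. Fix $R\ge1$. Choose $\lambda\in(0,1)$ such that the compositions of two branches are $\lambda^2$-Lipschitz on $B_{5R}$, and set
\[
N_k=\#\{0\le j<k:\ W_j\in B_{3R}\}.
\]

\begin{lem}\label{L-coup}
Let $W_k$ and $W'_k$ be the walks from $w,w'\in B_R$ driven by the same signs. Then:
\begin{enumerate}
\item[(i)] $d(W_k,W_k')\le2R\lambda^{N_k-1}$.
\item[(ii)] $\E_w\lambda^{N_n}\le C/\sqrt n$, where $C$ does not depend on $w$ or $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The distances $d_j=d(W_j,W'_j)$ are nonincreasing and at most $2R$. If $W_j\in B_{3R}$ then $W_j'\in B_{5R}$, so $d_{j+2}\le\lambda^2d_j$. There are at least $N_k-1$ such indices $j\le k-2$, and at least half of them have the same parity.

(ii) Put $e_n=\E_w\lambda^{N_n}$. If $W_j'\in B_R$ then $W_j\in B_{3R}$. Hence
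\begin{equation}\label{E-harn}
\E\,\lambda^{\#\{0\le j<n:\ W_j'\in B_R\}}\ge e_n\quad\text{for every }w'\in B_R .
\end{equation}
Let $\chi_k=\one_{B_R}(W_k)$. Counting the visits backwards from time $n$, we see that
\[
\sum_{k=1}^n\chi_k\lambda^{\chi_k+\cdots+\chi_{k+n-1}}\le\sum_{k=1}^n\chi_k\lambda^{\chi_k+\cdots+\chi_n}\le\frac\lambda{1-\lambda}.
\]
We take expectations and apply the Markov property at time $k$, together with \eqref{E-harn}. This gives $e_n\,S_n\one_{B_R}(w)\le\lambda/(1-\lambda)$. By Proposition \ref{P-ces}, $S_n\one_{B_R}\ge\sqrt n/C$ on $B_R$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-llt}]
The function $f$ lies between two compactly supported Lipschitz functions whose integrals are arbitrarily close. So we may assume that $f$ is Lipschitz. Let $K\subset D$ be compact, and choose $R$ such that $B_R$ contains $K$, $g_\pm(K)$ and the support of $f$. For $w\in K$ put $u_k=P^kf(w)$. All the estimates below are uniform in $w$.

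Let $W_k^\pm$ be the walks from $g_\pm(w)$, driven by the same signs as $W_k$. Since $P^{k+1}f=P(P^kf)$,
\[
u_{k+1}-u_k=\frac12\sum_\pm\E\big[f(W_k^\pm)-f(W_k)\big].
\]
Both values of $f$ vanish unless $W_k\in B_{3R}$. By Lemma \ref{L-coup}(i),
\[
|u_{k+1}-u_k|\le C\,\E_w\big[\lambda^{N_k}\one_{B_{3R}}(W_k)\big].
\]
Fix $\delta>0$, let $m=\lfloor n/2\rfloor$, and let $V$ be the event that the walk visits $B_{3R}$ during $[n,(1+\delta)n]$. Each visit increases $N_k$ by one. Summing a geometric series, we obtain
\[
\sum_{n\le k\le(1+\delta)n}|u_{k+1}-u_k|\le C\,\E_w\big[\lambda^{N_m}\one_V\big].
\]
By Lemma \ref{L-est}(i), the event $s_m>(n-m)^{1/3}$ has probability $o(n^{-1/2})$. Outside this event we apply Corollary \ref{C-walk}(ii) to the walk from $W_m$, with $n-m$ and $2\delta$ in place of $n$ and $\delta$. It shows that, for large $n$, the conditional probability of $V$ given $\eps_1,\ldots,\eps_m$ is at most $3\sqrt\delta$. By Lemma \ref{L-coup}(ii),
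\begin{equation}\label{E-osc}
\limsup_{n\to\infty}\ \sqrt n\max_{n\le k\le(1+\delta)n}|u_k-u_n|\le C\sqrt\delta,
\end{equation}
with $C$ independent of $\delta$. On the other hand, Proposition \ref{P-ces} gives
\[
\frac{\sqrt n}{\lfloor\delta n\rfloor}\sum_{n<k\le(1+\delta)n}u_k\longrightarrow\mu(f)\sqrt{\frac2\pi}\;\frac{\sqrt{1+\delta}-1}{\delta}.
\]
Combining this with \eqref{E-osc} and letting $\delta\to0$, we get $\sqrt n\,u_n\to\mu(f)/\sqrt{2\pi}$. The last assertion of the theorem follows from \eqref{E-dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-erg}]
(a) By Proposition \ref{P-ces}, $T$ is conservative and ergodic. So almost every orbit visits any given set of positive measure infinitely often. Using a countable basis, we see that almost every $\omega$-limit set is $\triangle$. In particular, no proper closed subset of $\triangle$ attracts a set of positive measure.

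To prove exactness, take a continuous, compactly supported $h\ge0$ with $\mu(h)=1$, and a continuous function $f$ on $\triangle$. By \eqref{E-dual}, the conditional expectation of $f$ on $T^{-n}\mathcal B$ with respect to $h\mu$ is
\[
\frac{P^n(fh)}{P^nh}\circ T^n .
\]
By the reverse martingale theorem, it converges $h\mu$-almost everywhere to the conditional expectation of $f$ on $\bigcap_nT^{-n}\mathcal B$. Along the infinitely many times at which the orbit is in $B_1$, it converges to the constant $\mu(fh)$, by Theorem \ref{T-llt}. Hence $\bigcap_nT^{-n}\mathcal B$ is trivial for $h\mu$. We can choose $h$ positive on any given ball, so it is trivial for $\mu$.

(b) Take a continuous $f\ge0$, $f\not\equiv0$, with compact support in $U\cap D$. By Theorem \ref{T-llt}, $P^nf>0$ on $K$ for large $n$. Thus every point of $K$ has an $n$-th preimage in $U$.
\end{proof}

\section{Distribution of the periodic orbits}\label{S-per}

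For a word $\alpha\in\{+,-\}^n$ we write $g_\alpha=g_{\alpha_n}\circ\cdots\circ g_{\alpha_1}$. We will match almost all the periodic points in a compact set with nearby preimages of $w_*$.

\begin{proof}[Proof of Theorem \ref{T-per}]
The map $T$ sends $\{x=2\}$ into $\{z=0\}$, this line into $\{x=0\}$, and the latter to the origin. Moreover $T(I)\subset I$. So the orbit of a periodic point of $D$ lies in $\Int(\triangle)\setminus\{x=2\}$. Hence each fixed point of $T^n$ in $D$ is fixed by $g_\alpha$ for exactly one word of length $n$. Conversely, fixed points of $g_\alpha$ are fixed by $T^n$. For $n\ge2$, Lemma \ref{L-contr} shows that $g_\alpha$ has at most one fixed point $w_\alpha$, and that $w_\alpha$ is repelling for $T^n$. In particular, only $O(2^{n/2})$ fixed points of $T^n$ in $D$ have minimal period smaller than $n$.

By approximation and Theorem \ref{T-llt}, it is enough to prove that
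\begin{equation}\label{E-match}
\sum_{\alpha\in\{+,-\}^n}\big|f(w_\alpha)-f(g_\alpha(w_*))\big|=o\big(2^n/\sqrt n\big)
\end{equation}
for every Lipschitz $f$ supported in a ball $B_{R-1}$. Here we put $f(w_\alpha)=0$ if $w_\alpha$ does not exist.

Fix $\eta\in(0,1)$, and choose $j$ with $2R\lambda^{j-1}\le\eta$, where $\lambda$ is as in Lemma \ref{L-coup}. Let $E_m$ be the set of $\zeta\in B_{2R}$ such that fewer than $j$ of the points $T\zeta,\ldots,T^m\zeta$ lie in the open ball of radius $3R$ about $w_*$. This set is compact, and $\mu(E_m)\to0$ because $T$ is conservative and ergodic. Fix $m$ with $\mu(E_m)<\eta$, and let $n\ge m$. There are three cases, according to the position of $\zeta=g_\alpha(w_*)$.

\begin{itemize}
\item Let $\zeta\notin B_{2R}$. Then $g_\alpha$ has no fixed point in $B_R$, because it is $1$-Lipschitz. Both values of $f$ in \eqref{E-match} vanish.

\item Let $\zeta\in E_m$. Applying Theorem \ref{T-llt} to a continuous majorant of $\one_{E_m}$, we see that there are at most $\eta2^n/\sqrt n$ such words for large $n$.

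\item Let $\zeta\in B_{2R}\setminus E_m$. The walk from $w_*$ with signs $\alpha$ passes through $T\zeta,\ldots,T^m\zeta$, so $N_n\ge j$. By Lemma \ref{L-coup}(i), all of $g_\alpha(B_R)$ lies within distance $\eta$ of $\zeta$. If $f(\zeta)\ne0$, then $g_\alpha$ contracts $B_R$ into itself, so $w_\alpha$ exists and belongs to $B_R$. The same conclusion is obvious if $f(w_\alpha)\ne0$. In both situations $d(w_\alpha,\zeta)\le\eta$. Thus the term in \eqref{E-match} is at most $C\eta$. By Theorem \ref{T-llt} there are at most $C2^n/\sqrt n$ such words.
\end{itemize}
So the sum in \eqref{E-match} is at most $C\eta2^n/\sqrt n$ for large $n$, with $C$ independent of $\eta$.
\end{proof}

\section{Statistics of typical orbits}\label{S-stat}

\begin{proof}[Proof of Theorem \ref{T-stat}]
(a) Fix $R$. If $W_n\in B_R$, then \eqref{E-dec} and Lemma \ref{L-est}(i) give $v_0\le ns_0+Cn^2$. By \eqref{E-dual} and \eqref{E-mu}, every word $\alpha$ of length $n$ satisfies
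\[
\mu\big(B_R\cap g_\alpha(D)\big)=2^{-n}\mu\{w:g_\alpha(w)\in B_R\}\le Cn^22^{-n}.
\]
Consider the words of length $n$ in which the frequency of a given block of length $m$ differs from $2^{-m}$ by more than a given $\eta>0$. They form an exponentially small proportion of all words. By the Borel-Cantelli lemma, for almost every $w$ each block of length $m$ has frequency $2^{-m}$ in the sequence of signs of $x_k-2$. Also $\frac1n\sum_{k<n}y_k\to0$ almost everywhere by Birkhoff's theorem, since $y$ is integrable and $\mu$ is infinite and ergodic.

Let $w$ have these two properties, and let $\nu$ be a limit of its empirical measures. Then $\nu(I)=1$. In the variable $x=4\sin^2\theta$, the map $T|_I$ is the tent map of $[0,\pi/2]$. So the $2^m$ closed sets
\[
\{\zeta\in\triangle:\ \alpha_k\,(x(T^{k-1}\zeta)-2)\ge0\text{ for }1\le k\le m\},\qquad\alpha\in\{+,-\}^m,
\]
meet $I$ in the closed dyadic subintervals of generation $m$. A union of $j$ of these sets is closed and is visited with lower frequency at least $j2^{-m}$, so its $\nu$-measure is at least $j2^{-m}$. Hence $\nu$ dominates the probability $\frac2\pi d\theta$ on all closed sets, and the two measures coincide.

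\smallskip
(b) Exactness implies $\|P^nh\|_1\to0$ whenever $\mu(h)=0$, see \cite[Thm.~1.3.3]{Aa}. So it suffices to treat the initial law $\varphi\mu/\mu(\varphi)$. Let $F$ be bounded and continuous, and put $F_n=F(n^{-1/2}\log r)$. For $b\in(0,\infty]$ set
\[
J_n(F,b)=\frac1n\sum_{m=n+1}^{2n}\int\varphi\cdot(F_n\circ T^n)\cdot\one_{\{v\circ T^m\le b\sqrt n\}}\,d\mu .
\]
We need the limit of $J_n(F,\infty)=\int\varphi\cdot(F_n\circ T^n)\,d\mu$. By \eqref{E-dual},
\[
J_n(F,b)=\frac1{\sqrt n}\int_{\{v\le b\sqrt n\}}H_n\,d\mu,\qquad H_n(w)=\E_w\sum_{m=n+1}^{2n}F_n(W_{m-n})\frac{A_m-A_{m-1}}{\sqrt n}.
\]
By Lemma \ref{L-est}(iv), the last sum has $L^2$ norm at most $C(1+s(w))$. Recall that $\log r=\rho+\log\cosh s$. Thus, if $s$ is fixed and $v=a\sqrt n$, Proposition \ref{P-BM} gives
\[
H_n\longrightarrow\E\int_1^2F(X_{t-1})\,dL_t=\frac{\sigma^2}2\int_1^2\!\!\int_0^\infty k_{t-1}(a,c)F(c)\,k_1(c,0)\,dc\,dt .
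\]
Here $k_t$ is the symmetric transition density of $X$, and the equality comes from the occupation formula $L_t=\lim_{\eta\to0}\frac{\sigma^2}{2\eta}\int_0^t\one_{\{X_{t'}<\eta\}}dt'$. By \eqref{E-mu} and dominated convergence, for finite $b$ the limit of $J_n(F,b)$ is $4/\pi$ times the integral of this expression over $0<a<b$. Since $\int_0^\infty k_{t-1}(a,c)\,da=1$ and $2\sigma^2/\pi=\mu(\varphi)$,
\[
\lim_{b\to\infty}\lim_{n\to\infty}J_n(F,b)=\mu(\varphi)\,\E F(\sigma|\mathcal N|).
\]
Moreover $|J_n(F,\infty)-J_n(F,b)|\le\|F\|_\infty\big(\mu(\varphi)-J_n(1,b)\big)$, so the case $F=1$ allows us to remove the cutoff. Hence $n^{-1/2}\log r\circ T^n\Rightarrow\sigma|\mathcal N|$. This is the claim, because $-\log y=2\log r-\log4$.

\smallskip
(c) We use Aaronson's form of the Darling-Kac theorem \cite[\S3.7]{Aa}. It applies to a conservative, ergodic, measure preserving map such that $S_nf/a_n\to\mu(f)$ almost everywhere for all integrable $f$, with $a_n$ regularly varying of index $1/2$. It asserts that $a_n^{-1}\sum_{k<n}f\circ T^k\Rightarrow\mu(f)\sqrt{\pi/2}\,|\mathcal N|$ for integrable $f\ge0$, under every absolutely continuous probability. Its hypotheses are given by Proposition \ref{P-ces}.

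\smallskip
(d) Splitting $K$ according to the last visit to $K$ up to time $n$, we get
\[
\mu(K)=\sum_{k=0}^n\int_{K\cap\{\tau>n-k\}}P^k\one_K\,d\mu .
\]
We multiply by $t^n$ and sum over $n$. By Theorem \ref{T-llt}, $\sum_kt^kP^k\one_K\sim\mu(K)/\sqrt{2(1-t)}$ uniformly on $K$ as $t\uparrow1$. Therefore $\sum_nt^n\mu(K\cap\{\tau>n\})\sim\sqrt{2/(1-t)}$. The coefficients are monotone, so Karamata's Tauberian theorem gives the result.
\end{proof}

\section{On the dynamics outside the triangle}\label{S-out}

We complete the picture with two simpler facts. The first is a consequence of known spectral results. For the second, compare with the unbounded trace orbits constructed in \cite{LQY}.

\begin{propo}
\begin{enumerate}
\item[(a)] The orbit of almost every point of $\R^2\setminus\triangle$ tends to infinity.
\item[(b)] There is a point whose $\omega$-limit set is unbounded and contains $(0,0)\in I$.
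\end{enumerate}
\end{propo}

\begin{proof}
(a) We discard the null set of points whose orbits meet $\{xyz=0\}$. Both preimages of a point of $\Int(\triangle)$ lie in $\triangle$. So, after one iteration, we may assume that $z>0$ and that $x<0$ or $y<0$. If $x<0$, then $x_n<0$ and $z_n>4$ for all $n\ge1$, and $x_n\to-\infty$.

If $y<0$, write $y=-4c^2$ and $z=(E^2-c^2-2)^2$, with $c>0$ and $E>\sqrt{c^2+2}$. Set
\[
U_0=\begin{pmatrix}E-c&-1\\1&0\end{pmatrix},\quad V_0=\begin{pmatrix}E+c&-1\\1&0\end{pmatrix},\quad U_{n+1}=V_nU_n,\quad V_{n+1}=U_nV_n .
\]
These are transfer matrices of the Schr\"odinger operator with Thue-Morse potential $\pm c$. For $n\ge1$, the traces $t_n=\operatorname{tr}U_n$ satisfy $2-t_{n+2}=t_n^2(2-t_{n+1})$. Also $t_1^2=z$ and $2-t_2=x$. Hence $z_n=t_{n+1}^2$.

The spectrum of this operator has zero Lebesgue measure \cite{BG,Le}. For $E$ outside the spectrum, the transfer matrix cocycle is uniformly hyperbolic \cite{Jo,Zh}. Since the square of the $n$-th Thue-Morse block occurs in the sequence, there are then unit vectors $\xi_n$ with $U_n\xi_n\to0$ and $U_n^2\xi_n\to0$. The identity $\xi_n=t_nU_n\xi_n-U_n^2\xi_n$ forces $|t_n|\to\infty$. We conclude by Fubini's theorem.

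\smallskip
(b) Let $Q=\{x>0,\ z>0,\ y<0\}$, so that $T(Q\setminus\{x=2\})\subset Q$. By an \emph{arc} we mean a compact path that lies in $Q$ except possibly for its ends, and has one end on $\{x=0\}$. We call it \emph{full} if its other end lies on $\{z=0,\ y<0\}$, where $x>4$. We use three operations.

First, every arc has a subpath that some iterate of $T$ maps to a full arc. Indeed, $T$ at least doubles $x$ on $Q\cap\{x<2\}$, so there is a first iterate for which the interior of the arc reaches $\{x=2\}$. The piece between $\{x=0\}$ and the first such point has a full image.

Second, in a full arc, the piece between the last point with $x=2$ and the end on $\{z=0\}$ has a full image. On this compact piece $y<0$, and $T$ at least doubles $|y|$. Repeating this step, we get full arcs on which $|y|$ is everywhere as large as we wish.

Third, a short piece of a full arc at its end on $\{x=0\}$ is mapped to an arc as close to the origin as we wish.

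Applying these operations cyclically, we obtain nested compact parameter intervals. A common point has an orbit in $\overline Q$ that accumulates at the origin and along which $|y|$ is unbounded. In $\overline Q$ we have $|y_{n+1}|\le(4+|y_n|)|y_n|$. So, for every $b\ge1$, this orbit visits the compact set $\overline Q\cap\{b\le|y|\le b(b+4)\}$ infinitely often. Hence its $\omega$-limit set is unbounded.
\end{proof}

\end{document}
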